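\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cI{\mathcal{I}}
\newcommand\cD{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of a comparison principle]
{A Short Proof of the Comparison Principle for Stochastic
Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comparison theorems of Dareiotis and Gy\"ongy for stochastic
integro-differential equations with jumps are derived from the
finite-dimensional It\^o formula and a change of variables. The proof
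works in any open set and needs one derivative fewer of the
coefficients of the nonlocal operators.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the two comparison
theorems of Dareiotis and Gy\"ongy \cite[Theorems 3.2 and 3.4]{DG} for
quasilinear stochastic integro-differential equations. As in
\cite{DG}, we apply Gronwall's lemma to the squared $L_2$-norm of
$h^+$, where $h$ is the difference of two solutions. The work in
\cite{DG} lies in an It\^o formula for this quantity and in the
estimates of two nonlocal operators. We replace it by three
observations.
\begin{enumerate}
\item There is an orthonormal basis of $L_2$ whose finite-rank
projections are uniformly bounded in $H^1_0$. We can therefore apply
It\^o's formula in $\bR^n$, take expectations, and let $n\to\infty$ in
Lebesgue integrals. This dispenses with spatial mollification, the
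stochastic Fubini theorem, limits of stochastic integrals, and
cut-offs near the boundary.
\item One first-order change of variables gives both the boundedness
of the nonlocal operators and the one-sided estimate for the first of
them. We neither expand $(h^+)^2$ to second order nor separate small
jumps from large ones.
\item The nonlocal part of the second operator cancels against the
It\^o correction of the jump noise, so it need not be estimated.
\end{enumerate}
Section 2 contains all of the stochastic analysis. We state the
comparison theorems in Section 3, treat the nonlocal operators in
Section 4, and complete the proofs in Section 5. The existence of
solutions, for which see \cite{DG}, plays no role here.

Comparing solutions of stochastic PDEs by estimating the positive part
of their difference is a standard method. For Wiener noise see
\cite{DP,K07,DM}, and for a recent comparison theorem for backward
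equations with jumps see \cite{MZ}. The argument closest to Section 2
is Krylov's proof \cite{K13} of an It\^o formula of Pardoux \cite{Pa}.
It covers arbitrary open sets and continuous processes. It lifts the
drift into $L_2$ by resolvents, treats the lifted process by
finite-dimensional projections, and removes the resolvents using weak
convergence. Our projections do the work of the resolvents as well.
The use of spectral bases is classical in Galerkin's method \cite{Li},
and cutting the spectrum into intervals is familiar from the
Weyl--von Neumann theorem, so we claim no novelty for
Lemma~\ref{basis}. From \cite{DG} we take the smoothing of $(r^+)^2$,
the convexity inequality in Lemma~\ref{first}, and the treatment of
the local terms in Section 5. Changes of variables have been used to
bound integrals of nonlocal operators in \cite{DG,D,LM}. In particular,
\cite[Lemma 3.1]{D} is a second-order relative of the case $p=1$ of
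Lemma~\ref{change}.

We finish this section with notation. Fix $T>0$ and a probability space
$(\Omega,\mathscr F,P)$ with a right-continuous filtration
$(\mathscr F_t)$, the null sets being included in $\mathscr F_0$. The
predictable $\sigma$-algebra is $\mathscr P$, and $w^1,w^2,\dots$ are
independent $\mathscr F_t$-Wiener processes. By $N(dt,dz)$ we denote
the counting measure of an adapted, quasi left-continuous point process
in a $\sigma$-finite measure space $(Z,\mathcal Z,\nu)$, with
compensator $dt\,\nu(dz)$, and we put $\tilde N=N-dt\,\nu(dz)$.
Repeated indices are summed, and $D_i=\partial/\partial x_i$.

Let $Q\subset\bR^d$ be any nonempty open set. We write $H=L_2(Q)$, with
inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V=H^1_0(Q)$,
with $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$. The pairing of $V^*$ with $V$
is $\la\cdot,\cdot\ra$, and $\|\cdot\|_p$ is the norm of $L_p(\bR^d)$.
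Elements of $H$ are extended by zero outside $Q$, so that
$V\subset W^1_2(\bR^d)$. We use the usual chain rules for $v\in V$.
First, $v^+\in V$ and $\nabla v^+=I_{v>0}\nabla v$. Second, if
$\beta\in C^1(\bR)$, $\beta(0)=0$ and $\beta'$ is bounded, then
$\beta(v)\in V$ and $\nabla\beta(v)=\beta'(v)\nabla v$.

\section{A criterion for the positive part to vanish}

Let $h$ be an adapted c\`adl\`ag process in $H$. Let $A$ and $B^k$,
$k\ge1$, be progressively measurable processes in $V^*$ and $H$
respectively, and let $\Gamma$ be a
$\mathscr P\otimes\mathcal Z$-measurable function with values in $H$.

\begin{assumption}\label{process}
(i) Almost surely, $h_t\in V$ for almost every $t$, and
\[
\Theta_t:=\|h_t\|_V^2+\|A_t\|_{V^*}^2+\sum_k\|B^k_t\|^2
+\int_Z\|\Gamma_t(z)\|^2\,\nu(dz)
\]
is integrable over $[0,T]$.

(ii) For each $\varphi\in V$, almost surely for all $t\in[0,T]$,
\begin{align*}
(h_t,\varphi)=(h_0,\varphi)&+\int_0^t\la A_s,\varphi\ra\,ds
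+\int_0^t(B^k_s,\varphi)\,dw^k_s\\
&+\int_{(0,t]}\int_Z(\Gamma_s(z),\varphi)\,\tilde N(ds,dz).
\end{align*}
\end{assumption}

For $v,y\in H$ put
\[
R(v,y)=\|(v+y)^+\|^2-\|v^+\|^2-2(v^+,y).
\]
The formal drift of $\|h_t^+\|^2$ is
\begin{equation}\label{drift}
\cD_t=2\la A_t,h_t^+\ra+\sum_k\|I_{h_t>0}B^k_t\|^2
+\int_ZR(h_t,\Gamma_t(z))\,\nu(dz).
\end{equation}

\begin{theorem}\label{criterion}
Let Assumption~\ref{process} hold. Suppose that $h_0\le0$ and that, for
a constant $C\ge0$, we have $\cD_t\le C\|h_t^+\|^2$ for almost every
$(\omega,t)$. Then almost surely $h_t\le0$ for all $t\in[0,T]$.
\end{theorem}

The proof uses one lemma. For bounded $Q$ the eigenfunctions of the
Dirichlet Laplacian already have the required property.

\begin{lemma}\label{basis}
There is an orthonormal basis $e_1,e_2,\dots$ of $H$, contained in $V$,
such that the projections $P_nv=\sum_{i\le n}(v,e_i)e_i$ satisfy
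$\|P_nv\|_V\le2\|v\|_V$ for all $v\in V$ and $n\ge1$.
\end{lemma}

\begin{proof}
The inner product of $V$ is a closed, densely defined symmetric form on
$H$. By the representation theorem for such forms
\cite[Theorem VI.2.23]{Ka}, there is a self-adjoint operator
$\Lambda\ge1$ in $H$ with domain $V$ and $\|\Lambda v\|=\|v\|_V$. Let
$\Pi_j$ be its spectral projection for $[2^j,2^{j+1})$, $j\ge0$. Then
$H$ is the orthogonal sum of the spaces $\Pi_jH\subset V$, and
\[
\sum_j4^j\|\Pi_jv\|^2\le\|v\|_V^2\le4\sum_j4^j\|\Pi_jv\|^2,
\qquad v\in V.
\]
Choose an orthonormal basis in each $\Pi_jH$ and list all these vectors
in one sequence. Then $P_n$ commutes with $\Pi_j$, so
$\|\Pi_jP_nv\|\le\|\Pi_jv\|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
\emph{Step 1: approximation.}
For $\delta>0$ define $\gamma=\gamma_\delta\in C^2(\bR)$ by
$\gamma(0)=\gamma'(0)=0$ and $\gamma''(r)=2\min(r^+/\delta,1)$. Put
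\[
\Phi(v)=\Phi_{\delta,n}(v)=\int_Q\gamma(P_nv)\,dx,\qquad v\in H.
\]
Since $\gamma''$ is bounded and continuous, $\Phi(v)$ is a $C^2$
function of the coordinates $(v,e_1),\dots,(v,e_n)$. Its gradient and
its second derivative in the direction $y$ are
\[
\Phi'(v)=P_n\gamma'(P_nv),\qquad
\Phi''(v;y)=\int_Q\gamma''(P_nv)(P_ny)^2\,dx.
\]
Let $R_\Phi(v,y)=\Phi(v+y)-\Phi(v)-(\Phi'(v),y)$. From
$0\le\gamma''\le2$, Taylor's formula and Lemma~\ref{basis} we get
\begin{equation}\label{bounds}
\begin{gathered}
0\le\Phi(v)\le\|v\|^2,\qquad \|\Phi'(v)\|\le2\|v\|,\qquad
\|\Phi'(v)\|_V\le8\|v\|_V,\\
0\le\Phi''(v;y)\le2\|y\|^2,\qquad 0\le R_\Phi(v,y)\le\|y\|^2,
\end{gathered}
\end{equation}
where $v\in V$ in the third bound.

Fix $v,y\in H$ and let $n\to\infty$. Since $\gamma'$ is Lipschitz and
vanishes at zero, $\Phi(v)\to\int_Q\gamma(v)\,dx$, and
$\Phi'(v)\to\gamma'(v)$ in $H$. Also
$\Phi''(v;y)\to\int_Q\gamma''(v)y^2\,dx$, because $(P_ny)^2\to y^2$ in
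$L_1$ and $\gamma''(P_nv)\to\gamma''(v)$ boundedly in measure. As
$\delta\downarrow0$, the functions $\gamma$, $\gamma'$, $\gamma''$
increase to $(r^+)^2$, $2r^+$, $2I_{r>0}$. Hence, when first
$n\to\infty$ and then $\delta\downarrow0$,
\begin{equation}\label{limits}
\begin{gathered}
\Phi(v)\to\|v^+\|^2,\qquad \Phi'(v)\to2v^+\ \text{in }H,\\
\Phi''(v;y)\to2\|I_{v>0}\,y\|^2,\qquad R_\Phi(v,y)\to R(v,y).
\end{gathered}
\end{equation}
A sequence that is bounded in $V$ and converges in $H$ converges weakly
in $V$. So for $v\in V$ both passages to the limit in $\Phi'(v)$ also
hold weakly in $V$. Now set
\[
\cD^\Phi_t=\la A_t,\Phi'(h_t)\ra+\frac12\sum_k\Phi''(h_t;B^k_t)
+\int_ZR_\Phi(h_t,\Gamma_t(z))\,\nu(dz).
\]
By \eqref{bounds} and dominated convergence in $k$ and $z$, in the same
iterated limit,
\begin{equation}\label{dominated}
|\cD^\Phi_t|\le4\Theta_t\quad\text{and}\quad\cD^\Phi_t\to\cD_t
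\qquad\text{for almost every }(\omega,t).
\end{equation}

\emph{Step 2: expectations.}
By Assumption~\ref{process}, $((h_t,e_i))_{i\le n}$ is a semimartingale
in $\bR^n$. It\^o's formula for $C^2$ functions of such a process
\cite[Theorem I.4.57]{JS} reads
\begin{equation}\label{ito}
\begin{split}
\Phi(h_t)-\Phi(h_0)={}&\int_0^t\Big(\la A_s,\Phi'(h_s)\ra
+\frac12\sum_k\Phi''(h_s;B^k_s)\Big)ds\\
&+\int_{(0,t]}\int_ZR_\Phi(h_{s-},\Gamma_s(z))\,N(ds,dz)+X_t,
\end{split}
\end{equation}
where
\[
X_t=\int_0^t(\Phi'(h_s),B^k_s)\,dw^k_s
+\int_{(0,t]}\int_Z(\Phi'(h_{s-}),\Gamma_s(z))\,\tilde N(ds,dz).
\]
For $\rho>0$ define the stopping time
\[
\tau=T\wedge\inf\Big\{t\in[0,T]:\
\|h_t\|^2+\int_0^t\Theta_s\,ds>\rho\Big\}.
\]
Then $\int_0^\tau\Theta_s\,ds\le\rho$, and the predictable quadratic
variation of $X$ at $\tau$ is at most $4\rho^2$. Thus
$EX_{t\wedge\tau}=0$. Under the expectation we may replace $N$ by its
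compensator, and then $h_{s-}$ by $h_s$. This gives
\[
E\big[\Phi(h_{t\wedge\tau})-\Phi(h_0)\big]
=E\int_0^{t\wedge\tau}\cD^\Phi_s\,ds.
\]
The variable in brackets is at least $-\rho$, since either
$\Phi(h_0)\le\|h_0\|^2\le\rho$ or $\tau=0$. Let $n\to\infty$ and then
$\delta\downarrow0$. Each time we use Fatou's lemma on the left and, by
\eqref{dominated}, dominated convergence on the right. As $h_0^+=0$, we
obtain
\[
E\|h^+_{t\wedge\tau}\|^2\le E\int_0^{t\wedge\tau}\cD_s\,ds
\le C\,E\int_0^{t\wedge\tau}\|h_s^+\|^2\,ds.
\]
The last expression is at most $C\rho$, and also at most
$C\int_0^tE\|h^+_{s\wedge\tau}\|^2\,ds$. By Gronwall's lemma,
$h^+_{t\wedge\tau}=0$ almost surely for each $t\in[0,T]$. Almost surely
$\tau=T$ for all large $\rho$, and $h^+$ is right-continuous in $H$.
The theorem follows.
\end{proof}

\begin{remark}
We shall not need the pathwise It\^o formula of
\cite[Theorem 2.1]{DG}, but it follows at once, for any open $Q$.
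Almost surely $\sup_t\|h_t\|$ and
$\int_{(0,T]}\int_Z\|\Gamma_s(z)\|^2N(ds,dz)$ are finite. By
\eqref{bounds}, \eqref{limits} and the dominated convergence theorems
for Lebesgue and stochastic integrals, every term of \eqref{ito}
converges in probability. So \eqref{ito} holds with $\|v^+\|^2$,
$2v^+$, $2\|I_{v>0}\,y\|^2$ and $R$ in place of $\Phi(v)$, $\Phi'(v)$,
$\Phi''(v;y)$ and $R_\Phi$.
\end{remark}

\section{Comparison Theorems}

Let $\pi^{(1)}$ and $\pi^{(2)}$ be $\sigma$-finite measures on a
measurable space $(U,\mathcal U)$. For a vector field $c$ on $\bR^d$ we
write
\[
J^cu(x)=u(x+c(x))-u(x)-c(x)\cdot\nabla u(x).
\]
The first equation, posed on $[0,T]\times Q$, is
\begin{equation}\label{eq1}
\begin{split}
du_t={}&\{L_tu_t+f_t(u_t,\nabla u_t)\}\,dt+G^k_t(u_t)\,dw^k_t\\
&+\int_Zg_t(z,u_{t-})\,\tilde N(dt,dz).
\end{split}
\end{equation}
Here, for $u,\varphi\in V$,
\begin{gather*}
\la L_tu,\varphi\ra=-(a^{ij}_tD_iu,D_j\varphi)
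+\la\cI^{(1)}_tu,\varphi\ra,\qquad
G^k_t(u)=\phi^{ik}_tD_iu+\sigma^k_t(u),\\
\la\cI^{(1)}_tu,\varphi\ra
=\int_U\big(m_t(\cdot,\zeta)J^{c_t(\cdot,\zeta)}u,\varphi\big)\,
\pi^{(1)}(d\zeta).
\end{gather*}
The real functions $a^{ij}_t(x)$, $\phi^{ik}_t(x)$, $\sigma^k_t(x,r)$,
$g_t(x,z,r)$, $f_t(x,r,\xi)$ and a second drift $F_t(x,r,\xi)$ are
defined for $x\in Q$, $z\in Z$, $r\in\bR$, $\xi\in\bR^d$. The functions
$c_t(x,\zeta)\in\bR^d$ and $m_t(x,\zeta)\in\bR$ are defined for
$x\in\bR^d$, $\zeta\in U$. Every coefficient may depend on $\omega$,
and is measurable for the product of $\mathscr P$ with the
$\sigma$-algebras of its other variables. We often omit arguments. The
inequalities below are required for all their values, with constants
$K\ge1$ and $\varkappa>0$.

\begin{assumption}\label{local}
We have $|a^{ij}|\le K$, $\sum_{i,k}|\phi^{ik}|^2\le K$, and
\begin{gather*}
\big(a^{ij}-\tfrac12\phi^{ik}\phi^{jk}\big)\xi_i\xi_j
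\ge\varkappa|\xi|^2,\qquad
\sum_k|\sigma^k(r_1)-\sigma^k(r_2)|^2\le K|r_1-r_2|^2.
\end{gather*}
For a predictable $H$-valued process $\eta$ with
$\int_0^T\|\eta_t\|^2dt<\infty$ almost surely,
\begin{multline*}
|f(r,\xi)|^2+|F(r,\xi)|^2+\sum_k|\sigma^k(r)|^2
+\int_Z|g(z,r)|^2\,\nu(dz)\\
\le K(|r|^2+|\xi|^2)+|\eta_t(x)|^2.
\end{multline*}
\end{assumption}

\begin{assumption}\label{monotone}
One of the functions $f$, $F$, which we denote by $\hat f$, satisfies
$|\hat f(r,\xi)-\hat f(r,\xi')|\le K|\xi-\xi'|$ and
\begin{multline*}
2(r_1-r_2)\big(\hat f(r_1,\xi)-\hat f(r_2,\xi)\big)\\
+\int_Z|g(z,r_1)-g(z,r_2)|^2\,\nu(dz)\le K|r_1-r_2|^2.
\end{multline*}
\end{assumption}

\begin{assumption}\label{order}
If $r_1\le r_2$, then $r_1+g(z,r_1)\le r_2+g(z,r_2)$.
\end{assumption}

\begin{assumption}\label{cm}
We have $0\le m\le K$ and $|m(x)-m(x')|\le K|x-x'|$. The function $c$
is continuously differentiable in $x$. There is a measurable function
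$\bar c$ on $U$ with $\int_U\bar c^2\,d\pi^{(1)}\le K$ such that
\begin{equation}\label{c}
\begin{gathered}
|c|\le\bar c,\qquad |c(x)-c(x')|\le\bar c\,|x-x'|,\qquad
|D_ic^j|\le K,\\
|\det(\mathbb I+\theta\nabla c)|\ge K^{-1}
\quad\text{for all }\theta\in[0,1],
\end{gathered}
\end{equation}
where $\mathbb I$ is the identity matrix.
\end{assumption}

\begin{definition}\label{solution}
A solution of \eqref{eq1} is an adapted c\`adl\`ag process $u$ in $H$,
with almost all paths in $L_2([0,T];V)$, which satisfies the equation
when tested against each $\varphi\in V$, as in
Assumption~\ref{process}(ii). Integrands that are defined only almost
everywhere are set to zero elsewhere.
\end{definition}

\begin{theorem}\label{main1}
Let Assumptions~\ref{local}--\ref{cm} hold. Let $u$ solve \eqref{eq1},
and let $v$ solve \eqref{eq1} with $F$ in place of $f$. If $f\le F$ and
$u_0\le v_0$, then with probability one, for every $t\in[0,T]$, we have
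$u_t\le v_t$ almost everywhere in $Q$.
\end{theorem}

For the second equation, let $M$ be the counting measure of an adapted,
quasi left-continuous point process in $U$ with compensator
$dt\,\pi^{(2)}(d\zeta)$, and let $\tilde M=M-dt\,\pi^{(2)}(d\zeta)$.
The equation, understood as in Definition~\ref{solution}, is
\begin{equation}\label{eq2}
\begin{split}
du_t={}&\{L_tu_t+\cI^{(2)}_tu_t+f_t(u_t,\nabla u_t)\}\,dt
+G^k_t(u_t)\,dw^k_t\\
&+\int_US_{t,\zeta}u_{t-}\,\tilde M(dt,d\zeta).
\end{split}
\end{equation}
It involves two more coefficients: $b=b_t(\zeta)\in\bR^d$, which does
not depend on $x$, and $\lambda=\lambda_t(x,\zeta)\in\bR$, defined for
$x\in\bR^d$. The new operators are
\begin{gather*}
\la\cI^{(2)}_tu,\varphi\ra
=\int_U\big(J^b(\lambda u),\varphi\big)\,\pi^{(2)}(d\zeta),\\
S_{t,\zeta}u(x)=(\lambda u)(x+b)-u(x),\qquad x\in Q.
\end{gather*}

\begin{assumption}\label{blambda}
We have $0\le\lambda\le K$ and $|\lambda(x)-\lambda(x')|\le K|x-x'|$.
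There is a measurable function $\bar b$ on $U$ with
$\int_U\bar b^2\,d\pi^{(2)}\le K$ such that $|b|\le\bar b$ and
$|\lambda-1|\le\bar b$.
\end{assumption}

\begin{theorem}\label{main2}
Let Assumptions~\ref{local}, \ref{monotone}, \ref{cm} and
\ref{blambda} hold, with $g=0$. Let $u$ solve \eqref{eq2}, and let $v$
solve \eqref{eq2} with $F$ in place of $f$. If $f\le F$ and
$u_0\le v_0$, then the conclusion of Theorem~\ref{main1} holds.
\end{theorem}

\begin{remark}
These theorems contain Theorems 3.2 and 3.4 of \cite{DG}. There $Q$ is
$\bR^d$ or, for \eqref{eq1}, a bounded Lipschitz domain, and $c$ and
$\lambda$ are also required to have bounded continuous second
derivatives in $x$. We check in Remark~\ref{defined} that our operators
are well defined and agree with those of \cite{DG}.
\end{remark}

\section{Auxiliary Facts}

In this section $(\omega,t)$ is fixed. From now on $C$ denotes
constants that depend only on $d$ and $K$.

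\begin{lemma}\label{change}
Let $c\in C^1(\bR^d;\bR^d)$ satisfy \eqref{c} with a number $\bar c$,
and let $(p,q)$ be $(2,2)$ or $(1,\infty)$. Then for
$u\in W^1_p(\bR^d)$ and $\varphi\in W^1_q(\bR^d)$,
\[
\Big|\int_{\bR^d}\varphi\,J^cu\,dx\Big|
\le C\bar c^2\,\|\nabla u\|_p\,(\|\varphi\|_q+\|\nabla\varphi\|_q).
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $T_\theta(x)=x+\theta c(x)$ and
$j_\theta=\det(\mathbb I+\theta\nabla c)$. Since $j_0=1$, continuity in
$\theta$ gives $j_\theta\ge K^{-1}$. Moreover,
$|j_\theta-1|\le C\bar c$, because $j_\theta-1$ is a polynomial without
constant term in the entries of $\theta\nabla c$, and these are bounded
by $\min(K,\bar c)$.

By Hadamard's theorem \cite{Go}, a proper $C^1$ map of $\bR^d$ into
itself with nowhere vanishing Jacobian is a diffeomorphism. This
applies to $T_\theta$, as $c$ is bounded. Hence
$\|y\circ T_\theta\|_s\le K\|y\|_s$ for $1\le s\le\infty$. For
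$y\in W^1_s(\bR^d)$ with $s<\infty$, the density of smooth functions
now gives
\begin{equation}\label{shift}
y\circ T_\theta-y=\int_0^\theta c\cdot(\nabla y)\circ T_r\,dr,\qquad
\|y\circ T_\theta-y\|_s\le K\bar c\,\|\nabla y\|_s.
\end{equation}
The inequality holds for $s=\infty$ too, since $y$ is then Lipschitz.

Put $\chi=\varphi c$. We use \eqref{shift} for $u$, and substitute
$T_\theta(x)$ for $x$ in $\int\chi\cdot\nabla u\,dx$:
\begin{align*}
\int_{\bR^d}\varphi\,J^cu\,dx
&=\int_0^1\int_{\bR^d}
\chi\cdot\big[(\nabla u)\circ T_\theta-\nabla u\big]\,dx\,d\theta\\
&=\int_0^1\int_{\bR^d}\big[\chi-j_\theta\,(\chi\circ T_\theta)\big]
\cdot(\nabla u)\circ T_\theta\,dx\,d\theta.
\end{align*}
By \eqref{shift} for $\chi$, the $L_q$-norm of the last bracket is at
most
\begin{align*}
\|\chi-\chi\circ T_\theta\|_q
+\|1-j_\theta\|_\infty\|\chi\circ T_\theta\|_q
&\le C\bar c\,(\|\nabla\chi\|_q+\|\chi\|_q)\\
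&\le C\bar c^2(\|\varphi\|_q+\|\nabla\varphi\|_q).
\end{align*}
H\"older's inequality completes the proof.
\end{proof}

\begin{remark}\label{defined}
Multiplication by $m$ or $\lambda$ is bounded on $W^1_2(\bR^d)$,
uniformly in $\zeta$, and the constant field $b$ satisfies \eqref{c}
with $\bar b$ in place of $\bar c$. By the case $p=q=2$ of the lemma,
the integrals defining $\cI^{(1)}$ and $\cI^{(2)}$, with the inner
product taken over $\bR^d$, converge absolutely and are bounded
bilinear forms on $W^1_2(\bR^d)$. In particular,
$\|\cI^{(i)}u\|_{V^*}\le C\|u\|_V$. Under the assumptions of \cite{DG},
and for $u,\varphi\in C_c^\infty(\bR^d)$, Fubini's theorem lets us
integrate in $\zeta$ first. The operators of \cite{DG} are obtained
from this case by continuous extension and restriction to $V$, so they
coincide with ours. Finally, $S$ is bounded on $H$, and \eqref{shift}
gives
\[
\|Su\|\le\|(\lambda u)(\cdot+b)-\lambda u\|_2+\|(\lambda-1)u\|
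\le C\bar b\,\|u\|_V,\qquad u\in V.
\]
\end{remark}

\begin{lemma}\label{first}
Under Assumption~\ref{cm}, every $h\in V$ satisfies
\[
2\la\cI^{(1)}h,h^+\ra\le C\|h^+\|\,\|\nabla h^+\|.
\]
\end{lemma}

\begin{proof}
The function $(h^+)^2$ belongs to $W^1_1(\bR^d)$ and has gradient
$2h^+\nabla h=2h^+\nabla h^+$. The convexity of $r\mapsto(r^+)^2$
therefore gives $2h^+J^ch\le J^c\big((h^+)^2\big)$ almost everywhere.
Since $m\ge0$, Lemma~\ref{change} with $(p,q)=(1,\infty)$ and
$\varphi=m$ yields
\[
2(mJ^ch,h^+)\le\int_{\bR^d}m\,J^c\big((h^+)^2\big)\,dx
\le C\bar c^2\,\|h^+\|\,\|\nabla h^+\|.
\]
It remains to integrate with respect to $\pi^{(1)}$.
\end{proof}

\begin{lemma}\label{second}
Under Assumption~\ref{blambda}, every $h\in V$ satisfies
\[
2\la\cI^{(2)}h,h^+\ra+\int_UR(h,Sh)\,\pi^{(2)}(d\zeta)
\le K\|h^+\|^2+2K\|h^+\|\,\|\nabla h^+\|.
\]
\end{lemma}

\begin{proof}
Fix $\zeta$. On $Q$ we have
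\[
h+Sh=(\lambda h)(\cdot+b),\qquad
J^b(\lambda h)-Sh=(1-\lambda)h-b\cdot\nabla(\lambda h).
\]
The first identity, $\lambda\ge0$ and translation invariance give
$\|(h+Sh)^+\|\le\|\lambda h^+\|$. Using the second identity and
integrating by parts, we find
\begin{align*}
2\big(J^b&(\lambda h),h^+\big)+R(h,Sh)\\
&\le\|\lambda h^+\|^2-\|h^+\|^2+2\big((1-\lambda)h^+,h^+\big)
+2(\lambda h^+,b\cdot\nabla h^+)\\
&=\|(\lambda-1)h^+\|^2+2\big((\lambda-1)h^+,b\cdot\nabla h^+\big),
\end{align*}
because $(h^+,b\cdot\nabla h^+)=0$. The last line is at most
$\bar b^2(\|h^+\|^2+2\|h^+\|\,\|\nabla h^+\|)$, and we integrate with
respect to $\pi^{(2)}$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

In both cases we apply Theorem~\ref{criterion} to $h=u-v$. The
estimates below are made at a point $(\omega,t)$ where
$u_t=u_{t-}\in V$ and $v_t=v_{t-}\in V$. Almost every point is of this
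kind.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Assumption~\ref{local} and Remark~\ref{defined}, $h$ satisfies
Assumption~\ref{process} with
\begin{gather*}
A=Lh+f(u,\nabla u)-F(v,\nabla v),\qquad
B^k=\phi^{ik}D_ih+\sigma^k(u)-\sigma^k(v),\\
\Gamma_t(z)=g_t(z,u_{t-})-g_t(z,v_{t-}).
\end{gather*}
By Assumption~\ref{order}, $h+\Gamma\ge0$ where $h>0$, and
$h+\Gamma\le0$ where $h\le0$. Hence
$R(h,\Gamma)=\|I_{h>0}\Gamma\|^2$, and \eqref{drift} becomes
\begin{equation}\label{split}
\cD=2\la\cI^{(1)}h,h^+\ra+\int_{\{h>0\}}(\ell_1+\ell_2)\,dx,
\end{equation}
where
\begin{align*}
\ell_1&=-2a^{ij}D_ih\,D_jh+\sum_k|B^k|^2,\\
\ell_2&=2h\big(f(u,\nabla u)-F(v,\nabla v)\big)
+\int_Z|g(z,u)-g(z,v)|^2\,\nu(dz).
\end{align*}
Expanding the square and using Assumption~\ref{local}, we get
\[
\ell_1\le-2\varkappa|\nabla h|^2+2Kh|\nabla h|+Kh^2
\qquad\text{on }\{h>0\}.
\]
Since $f\le\hat f\le F$,
\[
f(u,\nabla u)-F(v,\nabla v)
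\le\hat f(u,\nabla u)-\hat f(v,\nabla u)+K|\nabla h|.
\]
So Assumption~\ref{monotone} gives $\ell_2\le Kh^2+2Kh|\nabla h|$ on
$\{h>0\}$. Together with Lemma~\ref{first} and Young's inequality,
these bounds yield
\begin{equation}\label{final}
\begin{split}
\cD&\le-2\varkappa\|\nabla h^+\|^2+C\|h^+\|\,\|\nabla h^+\|
+C\|h^+\|^2\\
&\le\Big(C+\frac{C^2}{8\varkappa}\Big)\|h^+\|^2.
\end{split}
\end{equation}
As $h_0\le0$, Theorem~\ref{criterion} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use $(U,\pi^{(2)},M)$ in place of $(Z,\nu,N)$. We keep $B^k$, add
$\cI^{(2)}h$ to $A$, and take $\Gamma_t(\zeta)=S_{t,\zeta}h_{t-}$.
Assumption~\ref{process} again follows from Assumption~\ref{local} and
Remark~\ref{defined}. Now $\cD$ is the right-hand side of
\eqref{split}, with $g=0$, plus the expression estimated in
Lemma~\ref{second}. Thus \eqref{final} holds with a larger $C$, and
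Theorem~\ref{criterion} applies.
\end{proof}

\end{document}
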